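\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf E}
\newcommand{\I}{\mathbb I}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}

\title{\bf A Short Proof of the Optimal Rate of Convergence of Expected
Spectral Distributions to the Semi-Circular Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mathbf X$ be a real symmetric $n\times n$ matrix whose entries on and
above the diagonal are independent, with mean zero, variance one and bounded
fourth moments. G\"otze and Tikhomirov showed that if
$|X_{jk}|\le D_0n^{1/4}$, then the expected spectral distribution of
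$n^{-1/2}\mathbf X$ is within Kolmogorov distance $O(n^{-1})$ of the
semi-circular law. We give a short self-contained proof, in which $1/4$ may be
replaced by any exponent below $1/2$. The diagonal entries of the resolvent are
bounded by one inequality of good-$\lambda$ type. The proof uses no induction on
scales, no moments of growing order and no optimal local law.
\end{abstract}

\section{Introduction}

Let $X_{jk}$, $1\le j\le k\le n$, be independent real random variables, whose
laws may depend on $j$, $k$ and $n$. Put $X_{kj}=X_{jk}$ and
\[
 \mathbf W=(W_{jk})_{j,k=1}^n,\qquad W_{jk}=n^{-1/2}X_{jk}.
\]
Write $\mathcal F_n(x)$ for the proportion of eigenvalues of $\mathbf W$ in
$(-\infty,x]$, and $G$ for the distribution function with density
$g(x)=\frac1{2\pi}\sqrt{(4-x^2)_+}$. We study
\[
 \Delta_n=\sup_x|F_n(x)-G(x)|,\qquad\text{where } F_n(x)=\E\mathcal F_n(x).
\]

Bai \cite{Bai} obtained $\Delta_n=O(n^{-1/4})$. This was improved to
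$O(n^{-1/2})$ by Girko, by Bai, Miao and Tsay \cite{BMT} and by G\"otze and
Tikhomirov \cite{GT03}, and to $O(n^{-2/3})$ under a Poincar\'e inequality in
\cite{BGT}; see \cite{GNTT} for the history. The optimal order $n^{-1}$ was first
reached for Gaussian matrices \cite{GT05}. G\"otze and Tikhomirov \cite{GT}
obtained it for entries with four moments which are bounded by $D_0n^{1/4}$, and
then in \cite{GT15} for entries with $4+\varkappa$ moments. The shortest earlier
proof known to us is due to G\"otze, Naumov, Tikhomirov and Timushev
\cite{GNTT}. It is stated for identically distributed entries and rests on the
methods developed for the local semi-circular law in \cite{GNT,GNTT}. All of
\cite{GT,GT15,GNT,GNTT} control the resolvent by the descent of Cacciapuoti,
Maltsev and Schlein \cite{CMS}, an induction over about $\log n$ scales which
halves the order of the moments at each step.

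We give a direct proof of the following theorem. The case $\delta=\frac14$ is
the main result, Theorem~1.1, of \cite{GT}.

\begin{thm}\label{main}
Let $0<\delta\le\frac14$. Suppose that, for all $j$ and $k$,
\begin{equation}\label{cond}
 \E X_{jk}=0,\qquad \E X_{jk}^2=1,\qquad \E X_{jk}^4\le\mu_4,\qquad
 |X_{jk}|\le D_0n^{\frac12-\delta}.
\end{equation}
Then $\Delta_n\le Cn^{-1}$, where $C$ depends only on $\mu_4$, $D_0$ and $\delta$.
\end{thm}

The eighth moment result of \cite{GT} and its extension in \cite{GT15} follow.

\begin{cor}\label{cormain}
Suppose that $\E X_{jk}=0$, $\E X_{jk}^2=1$ and $\E|X_{jk}|^p\le\mu_p$ for some
$p>4$ and all $j,k$. Then $\Delta_n\le Cn^{-1}$, where $C$ depends only on $p$
and $\mu_p$.
\end{cor}

Theorem \ref{main} is deduced from an expansion of the expected Stieltjes
transform. For $z=u+iv$ with $v>0$ let
\[
 \mathbf R=(\mathbf W-z\mathbf I)^{-1},\qquad m_n=\frac1n\Tr\mathbf R,\qquad
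 s=\int\frac{dG(x)}{x-z},\qquad \Lambda_n=m_n-s .
\]
Recall that $s^2+zs+1=0$, so that $z+s=-1/s$ and $(z+2s)^2=z^2-4$. Put
$\gamma(u)=2-|u|$ and, for $v_0>0$,
\[
 \mathbb G=\bigl\{u+iv:\ |u|<2,\ \ v_0/\sqrt{\gamma(u)}\le v\le1\bigr\}.
\]

\begin{thm}\label{stmain}
Under \eqref{cond} there are constants $A_0$ and $C$, depending only on $\mu_4$,
$D_0$ and $\delta$, such that for $v_0=A_0n^{-1}$ and all $z\in\mathbb G$,
\begin{equation}\label{expansion}
 \Bigl|\E\Lambda_n(z)+\frac z{2n(z^2-4)}\Bigr|
 \le\frac C{n|z^2-4|^{1/2}}+\frac C{(nv)^{3/2}|z^2-4|^{1/4}} .
\end{equation}
\end{thm}

\begin{rem}
The explicit term in \eqref{expansion} comes from the masses $\frac1{4n}$ at
$\pm2$ in the known first correction to the semi-circular law for real matrices
\cite{KKP,EM}. It is absent from Theorem~1.3 of the arXiv version of \cite{GT},
where the mean square of the off-diagonal quadratic form is computed without the
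factor $2$ that appears in \eqref{square} below. The term cannot be dropped: at
$z=2-n^{-1/2}+in^{-1/2}$ it has order $n^{-1/2}$, while the right side of
\eqref{expansion} and the bound stated there are $O(n^{-5/8})$. Its contribution
to $\Delta_n$ is only $O(n^{-1})$.
\end{rem}

Throughout, $C$ denotes constants which depend only on $\mu_4,D_0,\delta$, as do
the constants in $O(\cdot)$. Constants $C_p$, $C_q$ may also depend on their
subscript. We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable, $\I$
for an indicator, and a prime for $d/dz$.

\subsection{Sketch of the Proof}

\noindent{\bf 1.} A smoothing inequality bounds $\Delta_n$ by integrals of
$\re\E\Lambda_n$ over vertical half-lines. It is a variant of those in
\cite{Bai,GT03,GT}. The height $v_0/\sqrt\gamma$ and the equation \eqref{eqT} for
$\Lambda_n$ are taken from \cite{GT}.

\smallskip\noindent{\bf 2.} The main difficulty is to bound $\E|R_{jj}|^q$ down
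to $v=1/n$, and here our argument is new. Let $\tau_j$ be the largest dyadic
height at which the error in the Schur formula for row $j$ exceeds $\frac12$, and
let $\tau$ be the $\ell^q$ mean of the $\tau_j$. Then
$|R_{jj}|\le C\max\{1,\tau_j/v\}$. So at heights above $\tau/2$ the resolvent is
bounded on average, and a large error is unlikely there. This gives
\[
 \E\tau_j^q\le2^{-q}\E\tau^q+C_qn^{-q},
\]
and averaging over $j$ closes the estimate. The exponent $q$ is fixed and only
one row is ever removed. For quadratic forms we therefore need only Rosenthal's
inequality with an unspecified constant. The absorption is in the spirit of the
good-$\lambda$ method of Burkholder and Gundy \cite{BG}. The deterministic
inequalities \eqref{harnack} and \eqref{stab} used in this step are from
\cite{CMS}.

\smallskip\noindent{\bf 3.} The optimal bound $\E|\Lambda_n|^2\le C(nv)^{-2}$
used in \cite{GT} is more than the theorem requires: the exponent $\frac32$ is
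enough. As in \cite{GT}, we multiply the equation for $\Lambda_n$ by
$\overline\Lambda_n$ and compare with a minor. We then take imaginary parts
instead of dividing by the random factor $z+s+m_n$. With the weaker exponent, a
deterministic bound on the effect of removing a row suffices.

\smallskip\noindent{\bf 4.} A second order expansion of $R_{jj}$ now gives
Theorem \ref{stmain}. The derivative $m_n'$ occurs in it linearly, with a
non-random coefficient, so it is handled by Cauchy's estimate.

\section{A Bound for the Kolmogorov Distance via Stieltjes Transforms}

\begin{prop}\label{smoothing}
Let $F$ be the distribution function of a compactly supported law with Stieltjes
transform $s_F$. For any $v_0>0$,
\[
 \sup_x|F(x)-G(x)|\le S+36v_0,\qquad
 S:=\sup_{u+iv\in\mathbb G}\Bigl|\int_v^\infty\re(s_F-s)(u+iy)\,dy\Bigr|,
\]
where $S=0$ if $\mathbb G$ is empty.
\end{prop}

\begin{proof}
Put $H=F-G$, $\Delta=\sup|H|$ and $\varepsilon=(12v_0)^{2/3}$. We may assume
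$\varepsilon\le1$. The function $\int H(t)(t-z)^{-1}dt$ vanishes at infinity, and
integration by parts shows that its derivative is $s_F-s$. Taking its imaginary
part, we get
\begin{equation}\label{poisson}
 \Bigl|\frac1\pi\int\frac{vH(t)\,dt}{(t-u)^2+v^2}\Bigr|\le\frac S\pi,
 \qquad u+iv\in\mathbb G .
\end{equation}
Let $\gamma:=\gamma(x)\ge\varepsilon$ and $v=2v_0/\sqrt\gamma$. Then
$6v\le\gamma$, so both points $x\pm3v+iv$ lie in $\mathbb G$, and
$g\le\sqrt\gamma$ on $[x-6v,x+6v]$. Since $F$ is non-decreasing,
\[
 H\ge H(x)-12v_0\ \text{ on }[x,x+6v],\qquad
 H\le H(x)+12v_0\ \text{ on }[x-6v,x].
\]
The probability kernel in \eqref{poisson} gives mass
$\frac2\pi\arctan3>\frac34$ to $[u-3v,u+3v]$. Choosing $u=x\pm3v$, we obtain
$|H(x)|\le\frac12S+12v_0+\frac13\Delta$.

We have $G(-2+\varepsilon)=1-G(2-\varepsilon)\le\varepsilon^{3/2}=12v_0$. By
monotonicity of $F$ and $G$, the last bound therefore extends to all real $x$ at
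the cost of another $12v_0$. Thus $\Delta\le\frac12S+24v_0+\frac13\Delta$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $\mathbf R^{(j)}$ be the resolvent of the minor of $\mathbf W$ without row
and column $j$; its indices run over $\mathbb T_j=\{1,\dots,n\}\setminus\{j\}$.
Let $\E_j$ be the conditional expectation given this minor. Put
$m_n^{(j)}=\frac1n\Tr\mathbf R^{(j)}$, $\Lambda_n^{(j)}=m_n^{(j)}-s$ and
$r_j=-1/(z+m_n^{(j)})$. Schur's formula reads
\begin{equation}\label{schur}
 -\frac1{R_{jj}}=z+m_n^{(j)}+\xi_j,\qquad\text{that is,}\qquad
 R_{jj}=r_j+\xi_jr_jR_{jj},
\end{equation}
where $\xi_j=\xi_{j1}+\xi_{j2}$ and
\[
 \xi_{j1}=-W_{jj}+\sum_k\Bigl(W_{jk}^2-\frac1n\Bigr)R^{(j)}_{kk},\qquad
 \xi_{j2}=\sum_{k\ne l}W_{jk}W_{jl}R^{(j)}_{kl}.
\]
We have $\E_j\xi_j=0$. Expanding the squares and using \eqref{ward} in the
Appendix gives
\begin{equation}\label{second}
 \E_j|\xi_{j1}|^2\le\frac1n+\frac{\mu_4}{n^2}\sum_k|R^{(j)}_{kk}|^2,\qquad
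 \E_j|\xi_j|^2\le\frac C{nv}\im(z+m_n^{(j)}).
\end{equation}
Multiply the first equality in \eqref{schur} by $R_{jj}$, substitute
$m_n^{(j)}$ from \eqref{trace} and average over $j$. The result is
\begin{equation}\label{eqT}
 T_n:=\frac{m_n'}n-\frac1n\sum_{j=1}^n\xi_jR_{jj}
 =1+zm_n+m_n^2=\Lambda_n(z+s+m_n).
\end{equation}
In particular,
\begin{equation}\label{eqE}
 (z+2s)\,\E\Lambda_n=\E T_n-\E\Lambda_n^2 .
\end{equation}

We apply Proposition \ref{smoothing} to $F_n$ with $v_0=A_0n^{-1}$ and split the
integral at height $1$.

\subsection{Estimation of the Integral above Height One}
Let $v\ge1$. Then $|R_{jj}|$, $|r_j|$ and $|m_n^{(j)}|$ are at most $v^{-1}$,
$|m_n'|\le v^{-2}$, and $\E|\xi_j|^2\le C/n$ by \eqref{second}. By \eqref{schur},
$\E\xi_jR_{jj}=\E\xi_j^2r_jR_{jj}$. Hence both $|\E T_n|$ and $\E|T_n|^2$ are at
most $C/(nv^2)$. Since $|z+s+m_n|\ge v$ and $|z+2s|\ge v$, equations \eqref{eqT}
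and \eqref{eqE} give $|\E\Lambda_n|\le C/(nv^3)$. Therefore
\[
 \int_1^\infty|\E\Lambda_n(u+iy)|\,dy\le\frac Cn .
\]

\subsection{Estimation of the Integral below Height One}
Here we use Theorem \ref{stmain}. Its explicit term is
$\frac1{4n}\bigl(\frac1{z-2}+\frac1{z+2}\bigr)$, and
$\int_0^\infty|\re(a+iy)^{-1}|\,dy\le\frac\pi2$ for real $a$. Also
$|z^2-4|\ge\max\{\gamma(u),v\}$ on $\mathbb G$. So, for $u+iv\in\mathbb G$,
\[
 \int_v^1|\re\E\Lambda_n(u+iy)|\,dy
 \le\frac\pi{4n}+\frac Cn\int_0^1\frac{dy}{\sqrt y}
 +\frac C{n^{3/2}\gamma(u)^{1/4}}\int_{v_0/\sqrt{\gamma(u)}}^\infty\frac{dy}{y^{3/2}}
 \le\frac Cn .
\]
Thus $S\le C/n$, and Theorem \ref{main} follows.\qed

\section{Proof of Corollary \ref{cormain}}

We may assume $p\le8$. We modify the entries $X=X_{jk}$, $j\le k$, independently
of each other. On an enlarged probability space, let $U$ be the union of
$\{|X|>n^{2/p}\}$ and an independent event of probability $n^{-2}$. Then
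$n^{-2}\le\Pr(U)\le(1+\mu_p)n^{-2}$. Let $a$ and $c^2$ be the mean and variance
of $X$ given $U$. Put $\widetilde X=X$ outside $U$, and $\widetilde X=a\pm c$ on
$U$, with an independent fair sign. Then $\widetilde X$ has mean $0$ and
variance $1$. Since $(a\pm c)^2\le2\E(X^2\mid U)$, Jensen's inequality gives
\[
 \E\widetilde X^4\le4\E X^4,\qquad|\widetilde X|\le\sqrt2\,(\mu_pn^2)^{1/p}.
\]
Hence Theorem \ref{main} applies to the modified matrix, with
$\delta=\frac12-\frac2p$. The spectral distribution functions of two symmetric
$n\times n$ matrices differ by at most $1/n$ times the rank of their difference
\cite[Theorem A.43]{BS}. This rank is at most the number of changed entries,
whose expectation is at most $1+\mu_p$.\qed

\section{Quadratic Forms and Resolvent Entries}

\subsection{Moments of Quadratic Forms}
Put $\Gamma_j=1+\max_{k,l}|R^{(j)}_{kl}|$. The next lemma is proved by the
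standard decoupling argument; compare \cite{BK}.

\begin{lem}\label{quad}
For $v>0$ and $p\ge4$,
\[
 (\E_j|\xi_j|^p)^{1/p}\le C_p\Bigl(\frac{\im m_n^{(j)}}{nv}\Bigr)^{1/2}
 +C_pn^{-\delta}\Gamma_j,\qquad
 (\E_j|\xi_{j2}|^4)^{1/4}\le C\Bigl(\frac{\im m_n^{(j)}}{nv}\Bigr)^{1/2}.
\]
\end{lem}

\begin{proof}
Regard the minor as fixed and write $x_k=W_{jk}$. As $4\delta\le1$, we have
\begin{equation}\label{entry}
 \E|x_k|^p\le\mu_4n^{-2}(D_0n^{-\delta})^{p-4}\le C_pn^{-1-\delta p}.
\end{equation}
Rosenthal's inequality (Lemma \ref{rosenthal}) and \eqref{entry}, with $2p$ in
place of $p$, give
\[
 \|\xi_{j1}\|_p\le D_0n^{-\delta}+C_p(n^{-1/2}+n^{-2\delta})\Gamma_j
 \le C_pn^{-\delta}\Gamma_j .
\]
Let $J\subset\mathbb T_j$, and let $(c_k)_{k\in J}$ be independent of
$(x_k)_{k\in J}$. By the inequalities of Rosenthal and Minkowski,
\begin{equation}\label{linear}
 \Bigl\|\sum_{k\in J}c_kx_k\Bigr\|_p
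 \le C_p\Bigl(\frac1n\sum_{k\in J}\|c_k\|_p^2\Bigr)^{1/2}
 +C_pn^{-\delta}\max_k\|c_k\|_p .
\end{equation}
For $p=4$ the last term may be omitted, because $\E x_k^4\le\mu_4n^{-2}$.

Now $\xi_{j2}$ is the average over all $J\subset\mathbb T_j$ of
$4\sum_{k\in J}c_kx_k$, where $c_k=\sum_{l\notin J}R^{(j)}_{kl}x_l$. By
\eqref{linear},
\[
 \|c_k\|_p\le C_p\Bigl(\frac1n\sum_l|R^{(j)}_{kl}|^2\Bigr)^{1/2}
 +C_pn^{-\delta}\Gamma_j\le C_p\Gamma_j .
\]
A second use of \eqref{linear} gives
$\|\xi_{j2}\|_p\le C_p(n^{-2}\sum_{k,l}|R^{(j)}_{kl}|^2)^{1/2}
+C_pn^{-\delta}\Gamma_j$, again without the last term if $p=4$. Finally,
$n^{-2}\sum_{k,l}|R^{(j)}_{kl}|^2=\im m_n^{(j)}/(nv)$ by \eqref{ward}.
\end{proof}

\subsection{The Key Lemma}
Define
\[
 \mathbb D=\{u+iv:\ |u|\le2+v,\ \ n^{-1}\le v\le2\},\qquad
 \omega_j=|\Lambda_n^{(j)}|+|\xi_j| .
\]
By \eqref{schur}, $|1/R_{jj}-1/s|\le\omega_j$ and $|1/r_j-1/s|\le|\Lambda_n^{(j)}|$.
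On $\mathbb D$ we have $1\le|1/s|\le6$. Hence, for $z\in\mathbb D$, the
inequality $\omega_j\le\frac12$ implies
\begin{equation}\label{good}
 \tfrac17\le|R_{jj}|\le2,\qquad|R_{jj}-s|\le2\omega_j,\qquad|r_j-s|\le2\omega_j .
\end{equation}

\begin{lem}\label{key}
For every $q\ge1$, every $z\in\mathbb D$ and every $j$,
\[
 \E|R_{jj}|^q\le C_q,\qquad\Pr\{\omega_j>\tfrac12\}\le C_q(nv)^{-q}.
\]
\end{lem}

\begin{proof}
We may assume $q\ge8/\delta$. Fix $z=u+iv\in\mathbb D$ and let
$Y=\{v,2v,4v,\dots\}\cap(0,2]$. Put
\[
 \tau_j=\max\{y\in Y:\ \omega_j(u+iy)>\tfrac12\},\qquad
 \tau=\Bigl(\frac1n\sum_{j=1}^n\tau_j^q\Bigr)^{1/q},
\]
with $\max\emptyset=0$. We claim that, for $v\le t\le2$,
\begin{equation}\label{path}
 |R_{jj}(u+it)|\le14\max\{1,\tau_j/t\},
\end{equation}
and that $|R_{jj}(u+it)|^{-1}$ obeys the same bound if $\tau_j\le1$. Indeed, if
$\tau_j\le1$, some $y\in Y$ with $y>\tau_j$ lies within a factor $2$ of
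$\max\{t,\tau_j\}$. We apply \eqref{good} at $u+iy$ and move to $u+it$ by
\eqref{harnack}. If $\tau_j>1$, then \eqref{path} follows from
$|R_{jj}(u+it)|\le1/t$.

By \eqref{path} and Markov's inequality, the lemma will follow from
\begin{equation}\label{goal}
 \E\tau_j^q\le C_qn^{-q}.
\end{equation}

Fix $y\in Y$ and consider the event $\mathcal A=\{\tau\le2y\}$. Up to
\eqref{onescale}, functions without an argument are evaluated at $u+iy$. On
$\mathcal A$ we have, for all $k$,
\begin{equation}\label{apriori}
 \frac1n\sum_{l=1}^n|R_{ll}|^2\le C,\qquad|m_n^{(k)}|\le C,\qquad
 \Gamma_k\le C_qn^{\delta/2}.
\end{equation}
The first bound follows from \eqref{path}, and the second from the first and
\eqref{trace}. For the third, put $M=2n^{1/q}$. If $My>1$, then
$\Gamma_k\le1+1/y\le1+M$. Otherwise $\tau_l\le My\le1$ for all $l$, so that
$|R_{ll}(u+it)|^{\pm1}\le14M$ for $y\le t\le2$. Integrating the derivative bound
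in \eqref{ward} from height $2$ down to $y$, we see that all entries of
$\mathbf R$ are at most $CM\log(2n)$ in modulus. Then \eqref{minor} gives
$\Gamma_k\le CM^3\log^2(2n)\le C_qn^{4/q}$, which proves \eqref{apriori}.

The last two inequalities in \eqref{apriori} define an event which contains
$\mathcal A$ and depends only on the $k$th minor. We apply Lemma \ref{quad} on
that event, with $p=4(q+1)/\delta$. Since $1\le ny\le2n$, we get
\[
 \|\xi_k\I_{\mathcal A}\|_p\le C_q(ny)^{-\delta/2}\qquad\text{for all }k .
\]
By \eqref{stab}, \eqref{eqT}, \eqref{ward} and \eqref{apriori}, on $\mathcal A$
we also have
\[
 |\Lambda_n|^2\le7|T_n|\le\frac C{ny}+C\Bigl(\frac1n\sum_{k=1}^n|\xi_k|^2\Bigr)^{1/2}.
\]
Together with \eqref{trace}, these bounds give
$\|\omega_j\I_{\mathcal A}\|_p\le C_q(ny)^{-\delta/4}$. By Markov's inequality,
\begin{equation}\label{onescale}
 \Pr\{\tau_j=y,\ \tau\le2y\}\le\Pr\{\omega_j\I_{\mathcal A}>\tfrac12\}
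 \le C_q(ny)^{-q-1}.
\end{equation}

Distinguishing the cases $\tau_j\le\tau/2$ and $\tau_j>\tau/2$, we conclude that
\[
 \E\tau_j^q\le2^{-q}\E\tau^q+C_q\sum_{y\in Y}y^q(ny)^{-q-1}
 \le2^{-q}\E\tau^q+C_qn^{-q}.
\]
The average of the left side over $j$ is $\E\tau^q$, which is finite. Hence
$\E\tau^q\le C_qn^{-q}$. Inserting this on the right side proves \eqref{goal}.
\end{proof}

\section{Proof of Theorem \ref{stmain}}

For $z\in\mathbb D$ put
\[
 h=\frac1{nv},\qquad b=|z+2s|=|z^2-4|^{1/2},\qquad\sigma=\|\Lambda_n\|_2+h .
\]
Note that $h\le\sigma$ and $\im s\le\im(z+s)\le b\le5$. By \eqref{trace},
$\|\Lambda_n^{(j)}\|_2\le\sigma$. By \eqref{second},
$\E_j|\xi_j|^2\le Ch(b+|\Lambda_n^{(j)}|)$. Consequently,
\begin{equation}\label{xi}
 \E|\xi_j|^2\le Ch(b+\sigma),\qquad
 \E|\xi_j|^2|\Lambda_n^{(j)}|\le Ch(b+\sigma)\sigma,\qquad
 \|\omega_j\|_2\le C(b+\sigma).
\end{equation}

Let $B_j=\{\omega_j>\frac12\}$ and
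$\widehat r_j=r_j\I\{|\Lambda_n^{(j)}|\le\frac12\}$. Then $|\widehat r_j|\le2$,
and $\widehat r_j$ depends only on the $j$th minor. By \eqref{schur},
\begin{equation}\label{decomp}
 \xi_jR_{jj}=\xi_j\widehat r_j+\xi_j^2(s^2+\theta_j)
 +\xi_j(R_{jj}-\widehat r_j)\I_{B_j},
\end{equation}
where $\theta_j=r_jR_{jj}\I_{B_j^c}-s^2$ satisfies
$|\theta_j|\le6\min\{1,\omega_j\}$ by \eqref{good}. The event $B_j$ is
negligible: H\"older's inequality with exponents $2,6,6,6$ and Lemma \ref{key}
with $q=18$ give
\begin{equation}\label{bad}
 \E|\xi_j|(2+|R_{jj}|)(1+|\Lambda_n^{(j)}|)\I_{B_j}\le Ch^3\le Ch\sigma^2 .
\end{equation}

\subsection{Estimation of $\E|\Lambda_n|^2$}

\begin{lem}\label{variance}
There is a constant $A_1=A_1(\mu_4,D_0,\delta)\ge1$ such that
$\sigma^2\le Ch^{3/2}b^{1/2}$ whenever $z\in\mathbb D$ and $b\ge A_1h$.
\end{lem}

\begin{proof}
By \eqref{eqT} and \eqref{stab},
$\im(T_n\overline\Lambda_n)=|\Lambda_n|^2\im(z+s+m_n)\ge\frac b6|\Lambda_n|^2$.
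Hence
\[
 \frac b6\E|\Lambda_n|^2\le\frac1n\E|m_n'\Lambda_n|
 +\max_j\bigl|\E\xi_jR_{jj}\overline{\Lambda_n^{(j)}}\bigr|
 +\max_j\E\bigl|\xi_jR_{jj}(m_n-m_n^{(j)})\bigr| .
\]
The first term on the right is at most $h(b+\sigma)\sigma$, because
$|m_n'|/n\le h\im m_n$. In the second we insert \eqref{decomp}. The part
$\xi_j\widehat r_j$ contributes nothing, as $\E_j\xi_j=0$. The other two parts
contribute at most $Ch(b+\sigma)\sigma$, by \eqref{xi} and \eqref{bad}. For the
third term we use \eqref{trace}, \eqref{good}, \eqref{bad} and \eqref{xi}, which
bound it by
\[
 h\E|\xi_j|\im R_{jj}\le h\E|\xi_j|(b+2\omega_j)+Ch^4
 \le Ch^{3/2}(b+\sigma)^{3/2}.
\]
Since $h\le\sigma$, we have $(h\sigma)^{3/2}\le h\sigma^2$ and $h^2\le h\sigma$.
So the three bounds combine to
\[
 \sigma^2\le C\Bigl(\frac hb\,\sigma^2+h\sigma+h^{3/2}b^{1/2}\Bigr).
\]
For $A_1$ large, the first term on the right is at most $\sigma^2/2$. It follows
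that $\sigma^2\le C(h^2+h^{3/2}b^{1/2})$, and it remains to use $h\le b$.
\end{proof}

\subsection{Estimation of $\E\Lambda_n$}
Take $A_0=4A_1$, let $z\in\mathbb G$ and put $\rho=h^{3/2}b^{1/2}$. Then
$b\ge\sqrt{\gamma(u)}\ge A_0h$. The closed disc of radius $v/2$ about $z$ lies in
$\mathbb D$, and on it $h$ and $b$ stay within a factor $2$ of their values at
$z$. So Lemma \ref{variance} gives $\sigma^2\le C\rho$ on the whole disc. In
particular, $h\le\sigma\le C\rho^{1/2}\le Cb$. Cauchy's estimate for the analytic
functions $\E\Lambda_n$ and $\E\Lambda_n^{(j)}$ yields
\begin{equation}\label{cauchy}
 \frac1n|\E m_n'-s'|+\frac1n|\E(m_n^{(j)})'-s'|\le Ch\rho^{1/2}\le C\rho .
\end{equation}
By \eqref{minor} and Lemma \ref{key},
\[
 \frac1{n^2}\sum_k\E|R^{(j)}_{kk}|^2\le\frac2{n^2}\sum_k\E|R_{kk}|^2+2h^2
 \le C(n^{-1}+\rho).
\]
By \eqref{second}, the same bound holds for $\E|\xi_{j1}|^2$. Since
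$\E_j\xi_{j1}\xi_{j2}=0$ and $\sum_{k,l}(R^{(j)}_{kl})^2=n(m_n^{(j)})'$, we
obtain from \eqref{cauchy}
\begin{equation}\label{square}
 \E\xi_j^2=\E\xi_{j1}^2+\frac2{n^2}\E\sum_{k\ne l}(R^{(j)}_{kl})^2
 =\frac{2s'}n+O(n^{-1}+\rho).
\end{equation}
Next, $\min\{|\xi_j|^2,|\xi_j|^3\}\le4|\xi_{j1}|^2+8|\xi_{j2}|^3$, and
$\E|\xi_{j2}|^3\le C(hb)^{3/2}\le C\rho$ by Lemma \ref{quad}. With \eqref{xi}
this gives
\[
 \E|\xi_j^2\theta_j|\le C\E\bigl(|\xi_j|^2|\Lambda_n^{(j)}|+|\xi_{j1}|^2
 +|\xi_{j2}|^3\bigr)\le C(n^{-1}+\rho).
\]
Taking expectations in \eqref{decomp} and using \eqref{bad} and \eqref{square},
we find $\E\xi_jR_{jj}=2s^2s'/n+O(n^{-1}+\rho)$. Now \eqref{eqT}, \eqref{eqE} and
\eqref{cauchy} show that
\[
 (z+2s)\,\E\Lambda_n=\frac{(1-2s^2)s'}n+O(n^{-1}+\rho).
\]
The equation for $s$ gives $s'=-s/(z+2s)$ and $(1-s^2)s'=s^2$. Therefore
\[
 (1-2s^2)s'=2s^2-s'=2s^2+\frac12-\frac z{2(z+2s)} .
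\]
Dividing by $z+2s$, we arrive at
\[
 \E\Lambda_n=-\frac z{2n(z^2-4)}+O\Bigl(\frac1{nb}+\frac{h^{3/2}}{b^{1/2}}\Bigr),
\]
which is \eqref{expansion}.\qed

\section{Appendix}

\subsection{Rosenthal's Inequality}

\begin{lem}[{\cite[Theorem 3]{Ros}}]\label{rosenthal}
For $p\ge2$ and independent centred random variables $\eta_k$,
\[
 \E\Bigl|\sum_k\eta_k\Bigr|^p\le C_p\Bigl(\sum_k\E|\eta_k|^2\Bigr)^{p/2}
 +C_p\sum_k\E|\eta_k|^p,
\]
where $C_p$ depends only on $p$.
\end{lem}
For complex $\eta_k$, apply this to the real and imaginary parts.

\subsection{Deterministic Bounds}

\begin{lem}
For $v>0$ the resolvent of any real symmetric matrix satisfies
\begin{gather}
 \sum_l|R_{kl}|^2=\frac{\im R_{kk}}v,\qquad
 |R_{kl}'|\le\frac{(\im R_{kk}\,\im R_{ll})^{1/2}}v,\label{ward}\\
 R^{(j)}_{kl}=R_{kl}-\frac{R_{kj}R_{jl}}{R_{jj}},\qquad
 \sum_{k\ne j}|R^{(j)}_{kk}-R_{kk}|\le\frac1v,\label{minor}\\
 m_n-m_n^{(j)}=\frac{R_{jj}'}{nR_{jj}},\qquad
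 |m_n-m_n^{(j)}|\le\frac{\im R_{jj}}{nv|R_{jj}|}\le\frac1{nv},\label{trace}\\
 \frac vt\le\frac{|R_{jj}(u+iv)|}{|R_{jj}(u+it)|}\le\frac tv
 \qquad\text{for }t\ge v.\label{harnack}
\end{gather}
\end{lem}

\begin{proof}
The identities $\mathbf R-\mathbf R^*=2iv\mathbf R\mathbf R^*$ and
$\mathbf R'=\mathbf R^2$, with the Cauchy--Schwarz inequality, give \eqref{ward}.
The identity in \eqref{minor} is the block inversion formula. Summing it over
$k=l\ne j$ gives the identity in \eqref{trace}. The inequalities in these two
lines then follow from \eqref{ward}. Finally, $|R_{jj}'/R_{jj}|\le1/v$, and
integration in $v$ gives \eqref{harnack}.
\end{proof}

\begin{lem}
If $v>0$ and $|u|\le2+v$, then
\begin{equation}\label{stab}
 \im(z+s)\ge\tfrac16|z+2s|,\qquad|\Lambda_n|^2\le7|T_n| .
\end{equation}
\end{lem}

\begin{proof}
For the first inequality we may assume $u\ge0$, by symmetry. Then
$\arg(z-2)\in[\frac\pi4,\pi]$ and $\arg(z+2)\in[0,\frac\pi2]$. As $z+2s$ is the
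square root of $z^2-4$ in the upper half-plane, its argument lies in
$[\frac\pi8,\frac{3\pi}4]$. Hence
$\im(z+s)\ge\frac12\im(z+2s)\ge\frac16|z+2s|$. Since $\im m_n>0$, it follows that
\[
 |\Lambda_n|\le|z+s+m_n|+|z+2s|\le7|z+s+m_n| .
\]
Multiply by $|\Lambda_n|$ and use \eqref{eqT}.
\end{proof}

\end{document}
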